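\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfd}{\mathfrak{d}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\msq}{\mathsf{q}}

\title[$2n^2$-inequality for double points]{The $2n^2$-inequality for double points and birational superrigidity of singular double spaces}
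\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a $2n^2$-inequality, with optimal constant, for a class of double points $w^2=f$ of arbitrary dimension. In dimension $3$ the class consists of the $cA_1$ points. In dimension at least $4$ it contains every double point whose branch divisor is log canonical. As an application, a factorial double cover of $\mbP^N$, $N\ge 4$, branched along a hypersurface of degree $2N$ with canonical singularities is birationally superrigid. No generality is assumed, and no further condition is placed on the multiplicities, the tangent cones or the dimension of the singular locus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mbC$.

\subsection{$2n^2$-inequality for double points}

To prove that a Fano variety $X$ is birationally superrigid, one shows that $(X,\frac1n\mcM)$ is canonical for every mobile linear system $\mcM\subset\left|-nK_X\right|$. At smooth points the basic tool is the following.

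\begin{Thm}[{$4n^2$-inequality, \cite[Theorem 2.1]{Puk13}}]\label{thm:4n}
Let $\msp$ be a smooth point of a variety $X$ of dimension at least $3$, and let $D_1,D_2$ be general members of a mobile linear system $\mcM$. If $\msp$ is a non-canonical center of $(X,\frac1n\mcM)$, then $\mult_{\msp}(D_1\cdot D_2)>4n^2$.
\end{Thm}

Krylov, Okada, Paemurru and Park \cite{KOPP} proved the analogous statement, with $2n^2$ in place of $4n^2$, for $3$-fold points of type $cA_1$. Inequalities for other terminal $3$-fold points are given in \cite{KOP} and \cite{CCO}. In higher dimension, Pukhlikov \cite{Puk17} treats complete intersection singularities under a generality condition.

In dimension at least $4$ there is no classification of terminal singularities, or of divisorial contractions. One therefore wants a local inequality whose hypothesis is stated in terms of discrepancies and not of equations. We give such an inequality for double points. Below, $A_V(u)$ denotes the log discrepancy of a valuation $u$.

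\begin{Def}\label{def:adm}
Let $o$ be a closed point of a smooth variety $V$ of dimension $N$. A reduced divisor $B=(f=0)$ on $V$ is \emph{admissible} at $o$ if
\begin{equation}\label{eq:adm}
u(f)\le A_V(u)+(N-4)\,u(\mfm_o)
\end{equation}
for every divisorial valuation $u$ with center $o$.
\end{Def}

For $N=3$, a singular germ $B$ is admissible exactly when $w^2=f$ is a $cA_1$ point. For $N\ge4$, the divisor $B$ is admissible if $(V,B)$ is log canonical, and also if $o$ is an ordinary point of multiplicity at most $2N-4$ (Lemma~\ref{lem:adm}).

\begin{Thm}[$2n^2$-inequality for double points]\label{thm:local}
Let $V$ be smooth of dimension $N\ge3$, and let $(f=0)$ be a reduced divisor which is singular and admissible at $o\in V$. Let $\msp$ be the point of $X=(w^2=f)\subset V\times\mbA^1$ over $o$. Let $\mcM$ be a mobile linear system of Cartier divisors on $X$, and let $n>0$. If $\msp$ is a non-canonical center of $(X,\frac1n\mcM)$, then general members $D_1,D_2$ of $\mcM$ satisfy
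\[
\mult_{\msp}(D_1\cdot D_2)>2n^2.
\]
\end{Thm}

The case $N=3$ recovers the inequality of \cite{KOPP} by a different argument. The constant $2$ is optimal in every dimension (Example~\ref{ex:const}).

\subsection{Applications to birational rigidity}

A \emph{double space of index $1$} is a double cover $X\to\mbP^N$ branched along a hypersurface $B$ of degree $2N$. Smooth ones are birationally superrigid by Iskovskikh \cite{Isk80} for $N=3$ and by Pukhlikov \cite{Puk89} in general. For $N=3$ the same holds for factorial double spaces with nodes \cite{CP10} or $cA_1$ points \cite{KOPP}. For $N\ge4$, Cheltsov \cite{Che08} allows $B$ to have ordinary isolated points of multiplicity at most $2N-4$, and Mullany \cite{Mul10} allows certain non-isolated quadratic singularities. See \cite{Joh} for related results on double quadrics and double cubics. Each of these theorems prescribes the form of the singularities. We remove this restriction.

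\begin{Thm}\label{thm:canonical}
Let $N\ge4$, and let $X\to\mbP^N$ be a double cover branched along a hypersurface of degree $2N$ with canonical singularities. If $X$ is factorial, then it is birationally superrigid. In particular, $X$ is not rational.
\end{Thm}

A canonical hypersurface $B$ is Du Val in codimension $2$, and $(\mbP^N,B)$ is log canonical by inversion of adjunction. Theorem~\ref{thm:canonical} is therefore a special case of the next result, which also contains the theorem of \cite{Che08}.

\begin{Thm}\label{thm:main}
Let $N\ge4$, and let $X\to\mbP^N$ be a factorial double cover branched along a normal hypersurface $B$ of degree $2N$. Assume that
\begin{enumerate}
\item $B$ has at worst Du Val singularities in codimension $2$, and
\item $(\mbP^N,B)$ is log canonical outside a finite set, at each point of which $B$ is admissible.
\end{enumerate}
Then $X$ has terminal singularities and is birationally superrigid.
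\end{Thm}

A local complete intersection which is smooth in codimension $3$ is factorial \cite[XI.3.14]{SGA2}. This gives a statement with no factoriality assumption.

\begin{Cor}
Let $B\subset\mbP^N$, $N\ge4$, be a log canonical hypersurface of degree $2N$ which is smooth in codimension $2$. Then the double cover of $\mbP^N$ branched along $B$ is birationally superrigid.
\end{Cor}

Condition (2) is close to optimal. If $N-4$ is replaced by $N-2$ in \eqref{eq:adm}, then Theorem~\ref{thm:main} fails for every $N\ge4$, even for terminal $X$ with one singular point (Example~\ref{ex:nonrigid}). We do not obtain a classification of all superrigid double spaces. In particular, we leave open the case where $B$ has simple elliptic or cusp singularities in codimension $2$.

\subsection{The method}

Let $v$ be a non-canonical valuation. We fiber $X$ into curves over a smooth base and localize the base at the restriction of $v$. This replaces $X$ by a double plane. On the double plane, the intersection number of two members of $\mcM$ is at least the energy of a function on a tree. The part of this function which is invariant under the covering involution vanishes at the root of the tree. The anti-invariant part vanishes at every vertex over which the cover does not split. The main observation is that such a vertex can be reached from $v$ along a path on which the log discrepancy of $(V,B)$ drops at each step. Admissibility then bounds the length of the path.

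Projecting the cycle $D_1\cdot D_2$ to a divisor is an idea from \cite{Puk02} and \cite{dFEM}. The description of the intersection form of a degenerate fiber as an energy is classical; see \cite{Zha93}. The tree is that of \cite{Ber90} and \cite{FJ04}, and it is used for hyperelliptic curves in \cite{DDMM}. The test surfaces of Section~\ref{sec:ds} follow the approach of \cite{CPR} and \cite{KOPP}.

\section{Preliminaries}

\subsection{Birational superrigidity}

A \emph{divisorial valuation} over a normal $\mbQ$-Gorenstein variety $Y$ is a valuation $v=\lambda\ord_E$, where $E$ is a prime divisor over $Y$ and $\lambda\in\mbQ_{>0}$. We put $A_Y(v)=\lambda(1+a_E)$, where $a_E$ is the discrepancy of $E$. Let $\pi\colon X\to V$ be a double cover branched along $(f=0)$. We use the same letter for a valuation of $\mbC(X)$ and for its restriction to $\mbC(V)$. The Hurwitz formula gives
\begin{equation}\label{eq:hurwitz}
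A_X(v)=A_V(v)-\tfrac12v(f).
\end{equation}

A \emph{non-canonical center} of $(X,\frac1n\mcM)$ is the center of an exceptional divisor $E$ with $\ord_E\mcM>na_E$. If such a center of positive dimension is cut by a general member of a base point free linear system, then the components of the intersection are non-canonical centers of the restricted pair.

A $\mbQ$-factorial terminal Fano variety $X$ of Picard rank $1$ is \emph{birationally superrigid} if every birational map from $X$ to the total space of a Mori fiber space is an isomorphism.

\begin{Thm}[{\cite[Theorem 1.26]{CS08}}]\label{thm:NF}
Such a variety $X$ is birationally superrigid if and only if $(X,\frac1n\mcM)$ is canonical for every mobile linear system $\mcM\sim_{\mbQ}-nK_X$.
\end{Thm}

\subsection{Admissible points}

A singular point of a hypersurface is \emph{ordinary} if its projectivized tangent cone is smooth.

\begin{Lem}\label{lem:adm}
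Let $o\in B\subset V$ be as in Definition~\ref{def:adm}.
\begin{enumerate}
\item If $N\ge4$ and $(V,B)$ is log canonical at $o$, then $B$ is admissible at $o$.
\item An ordinary point of multiplicity $m\le2N-4$ is admissible.
\item If $N=3$ and $B$ is singular at $o$, then $B$ is admissible at $o$ if and only if the quadratic part of $f$ has rank at least $2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) is immediate. In (2), the blow-up of $o$ is a log resolution, so $A_V(u)-u(f)\ge(N-m)u(\mfm_o)$ for all $u$ centered at $o$. In (3), if the rank is at least $2$, then $(V,B+T)$ is log canonical for a general hyperplane section $T$ through $o$, by inversion of adjunction. This gives \eqref{eq:adm}. Otherwise $f\in(x^2)+\mfm_o^3$ for a coordinate $x$, and the weights $(3,2,2)$ violate \eqref{eq:adm}.
\end{proof}

\subsection{Exclusion methods}

Intersection numbers on normal surfaces are taken in the sense of Mumford.

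\begin{Lem}\label{lem:test}
Let $C,C'$ be distinct irreducible curves on a normal projective surface, and put $H=C+C'$. Suppose that $(C\cdot C')\ge(H\cdot C)=(H\cdot C')>0$. Then every effective divisor $D\equiv nH$ has coefficient at most $n$ along both $C$ and $C'$.
\end{Lem}

\begin{proof}
Let $\mu,\mu'$ be the two coefficients. We may assume that $\mu\ge\mu'$. Since $(C'^2)\le0$, we have
\[
n(H\cdot C')=(D\cdot C')\ge\mu(C\cdot C')+\mu'(C'^2)\ge\mu(H\cdot C').\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:Ak}
Let $S$ be the germ $w^2=x^2+y^k$, where $k\ge2$. Let $\Gamma$ be a smooth curve germ through the origin of the $(x,y)$-plane on which $x^2+y^k$ has finite even order $2e$, and let $C,C'$ be the two components of its preimage. Put $i=\min\{k/2,\,(\Gamma\cdot(x=0))\}$. Then $(C\cdot C')\ge ie/k$.
\end{Lem}

\begin{proof}
The number $i$ is an integer, since otherwise $x^2+y^k$ would have odd order $k$ on $\Gamma$. Also $e\ge i$. The minimal resolution of $S$ is obtained by blowing up the singular point $\lfloor k/2\rfloor$ times, and its exceptional curves form a chain $E_1,\dots,E_{k-1}$. The smooth curves $C,C'$ pass through exactly the first $i$ centers. Hence their proper transforms meet the chain transversally, one in $E_i$ and the other in $E_{k-i}$, and their order of contact drops from $e$ to $e-i$. Therefore $(C\cdot C')=i^2/k+(e-i)\ge ie/k$.
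\end{proof}

We also use the classification of divisorial contractions to $cA_2$ points.

\begin{Thm}[{\cite[Theorem 1.13]{Kaw03}, \cite{Yam18}}]\label{thm:kaw}
Let $E$ be the exceptional divisor of a divisorial contraction of terminal $3$-folds to a $cA_2$ point. In suitable analytic coordinates, one of the following holds.
\begin{enumerate}
\item The point is $x_1x_2+h(x_3,x_4)=0$, and the contraction is the weighted blow-up with weights $(r_1,r_2,a,1)$. Here $a$ divides $r_1+r_2$, the weighted order of $h$ is $r_1+r_2$, and $h$ contains the monomial $x_3^{(r_1+r_2)/a}$.
\item The point is $x_1^2+x_2^2+x_3^3+x_1x_4^2=0$, and the contraction is the weighted blow-up with weights $(4,3,2,1)$. In this case $a_E=3$ and $(E^3)=1/4$.
\end{enumerate}
\end{Thm}

\section{Local inequalities for double points}\label{sec:local}

We keep the notation of Theorem~\ref{thm:local} and write $\pi\colon X\to V$ for the projection. We prove the following more precise statement.

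\begin{Thm}\label{thm:precise}
Let $v$ be a divisorial valuation over $X$ with center $\msp$. Let $D_1,D_2$ be effective Cartier divisors without common components such that $v(D_1),v(D_2)\ge\mu>0$. Put $m=\mult_{\msp}(D_1\cdot D_2)$ and $\tau=v(\mfm_o)$. Then $A_X(v)>\tau$ and
\begin{equation}\label{eq:precise}
2\mu^2\le m\,\bigl(A_X(v)-\tau\bigr)^2.
\end{equation}
\end{Thm}

The assertion is unchanged when $v$ and $\mu$ are multiplied by the same positive rational number.

\subsection{Reduction to a double plane}

Since $w^2\in\mfm_o^2$, the ideal $\mfm_o\mcO_{X,\msp}$ is a reduction of $\mfm_{\msp}$. So the cycle $Z=\pi_*(D_1\cdot D_2)$ has multiplicity $m$ at $o$. Choose general local coordinates $y_1,\dots,y_{N-1},x$ at $o$, and let $q\colon V\to U=\mbA^{N-1}$ be given by $y=(y_1,\dots,y_{N-1})$. By generality:
\begin{itemize}
\item $\min_iv(y_i)=\tau$;
\item the order of $f(0,x)$ is $s:=\mult_of$;
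\item the germ of $Z$ at $o$ is finite over the germ of $U$ at $0$, and its push-forward has multiplicity $m$.
\end{itemize}

Let $d_1,d_2$ be local equations of $D_1,D_2$. After replacing $d_1$ by a general linear combination of the two, $\hat{\mcO}_{X,\msp}/(d_1)$ is a finite $\mbC[[y]]$-module. It is Cohen--Macaulay, hence free. Let $R\in\mbC[[y]]$ be the determinant of multiplication by $d_2$ on this module. Then $R$ is an equation of $q_*Z$, so it has order $m$.

The restriction $\nu$ of $v$ to $\mbC(U)$ is a divisorial valuation with center $0$. It extends to a valuation on $\mbC[[y]]$. Put $c=A_U(\nu)$.

\begin{Lem}\label{lem:res}
We have $\nu(R)\le m\,(c-(N-2)\tau)$.
\end{Lem}

\begin{proof}
Let $T_1,\dots,T_{N-2}$ be general hyperplanes through $0\in U$. On the line $\bigcap T_i$ the function $R$ has order $m$. By inversion of adjunction, $(U,\frac1m(R=0)+\sum T_i)$ is log canonical at $0$. Now evaluate $\nu$.
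\end{proof}

Let $\kappa$ be an algebraic closure of the residue field of $\nu$. Embed the valuation ring of $\nu$ into $\kappa[[t]]$, sending a uniformizer to a sufficiently divisible power of $t$. Rescale $v$ so that $\ord_t$ restricts to $\nu$; the numbers $\mu,\tau,c$ are rescaled with it. By Weierstrass preparation and the Newton--Puiseux theorem,
\begin{equation}\label{eq:roots}
f=(\text{unit})\cdot\prod_{i=1}^s(x-z_i)\quad\text{in }\kappa[[t,x]],\qquad z_i\in t^{\tau}\kappa[[t]].
\end{equation}
Here $\ord_tz_i\ge\tau$ because the coefficient of $x^{s-j}$ in the Weierstrass polynomial lies in $(y)^j$. The roots $z_i$ are distinct because $f$ is reduced. Thus
\[
S=\Spec\kappa[[t,x]][w]/(w^2-f)
\]
is a normal surface germ. It is the completion of $X\times_U\Spec\kappa[[t]]$ at the closed point over $\msp$. Determinants commute with base change, so the intersection number of $D_1$ and $D_2$ on $S$ is
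\begin{equation}\label{eq:length}
I:=\dim_\kappa\mcO_S/(d_1,d_2)=\nu(R).
\end{equation}

\subsection{The tree of discs}

A \emph{disc of level} $j\ge1$ is a coset $\mfd=z+t^j\kappa[[t]]$ with $z\in t\kappa[[t]]$. We also regard $\kappa[[t]]$ as the unique disc of level $0$. The discs form a tree, in which a disc of level $j\ge1$ is joined to the disc of level $j-1$ containing it, its \emph{parent}.

Let $u_{\mfd}$ be the monomial valuation of $\kappa[[t,x]]$ with $u_{\mfd}(t)=1$ and $u_{\mfd}(x-z)=j$. By \eqref{eq:roots},
\begin{equation}\label{eq:uf}
u_{\mfd}(f)=\sum_{i=1}^s\min\{j,\ord_t(z-z_i)\}.
\end{equation}
The restriction of $u_{\mfd}$ to $\mbC(V)$ is divisorial, and
\begin{equation}\label{eq:Au}
A_V(u_{\mfd})=c+j.
\end{equation}
Indeed, we may take $z$ to be a polynomial in $t$. Then there is a generically finite morphism $U'\to U$ from a smooth variety on which $t$ and $z$ are regular functions, and $\ord_t$ is the order along the smooth divisor $(t=0)$. This divisor has coefficient $c-1$ in $K_{U'/U}$. On $V\times_UU'$ the valuation $u_{\mfd}$ is monomial, with log discrepancy $1+j$. This proves \eqref{eq:Au}.

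By base change, $v$ extends to a divisorial valuation over $S$ with $v(t)=1$. Over the field of Puiseux series, every divisorial valuation of the $x$-line is given by a disc of rational level \cite[\S1.4]{Ber90}. Since our base change is sufficiently ramified, the restriction of $v$ to $\kappa[[t,x]]$ is $u_{\mfd_0}$ for a disc $\mfd_0$ of some level $r\ge1$. We have $v(x)\ge\tau$, so $\mfd_0\subset t^{\tau}\kappa[[t]]$. By \eqref{eq:hurwitz} and \eqref{eq:Au},
\begin{equation}\label{eq:AX}
2A_X(v)=2c+2r-v(f).
\end{equation}

We say that $\mfd$ is \emph{split} if $u_{\mfd}$ has two extensions to the function field of $S$. The next lemma is the only place where admissibility is used.

\begin{Lem}\label{lem:path}
There is a non-split disc whose distance $\ell$ from $\mfd_0$ in the tree satisfies
\[
r+\ell\le2A_X(v)-c+(N-4)\tau.
\]
\end{Lem}

\begin{proof}
Put $\beta(\mfd)=A_V(u_{\mfd})-u_{\mfd}(f)$. If $\mfd'$ has parent $\mfd$, then \eqref{eq:uf} and \eqref{eq:Au} give
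\begin{equation}\label{eq:step}
\beta(\mfd')-\beta(\mfd)=1-\#\{\,i\mid z_i\in\mfd'\,\}.
\end{equation}

Suppose that $\mfd=z+t^j\kappa[[t]]$ is split, with $j\ge1$. The residue field of $u_{\mfd}$ is $\kappa(\xi)$, where $\xi$ is the class of $(x-z)/t^j$, and the class of $f/t^{u_{\mfd}(f)}$ is a square in it. Up to a constant, this class is $\prod_{z_i\in\mfd}(\xi-\xi_i)$, where $\xi_i$ is the constant term of $(z_i-z)/t^j$. Hence every child of $\mfd$ contains an even number of roots.

We now walk from $\mfd_0$, and stop as soon as we are at a non-split disc. As long as the current disc contains no root, we pass to its parent. Once it contains a root $z_i$, we fix $z_i$ and pass repeatedly to the child containing it. By \eqref{eq:step}, a step of the first kind lowers $\beta$ by $1$. A step of the second kind starts at a split disc, so it ends at a disc containing at least two roots, and it lowers $\beta$ by at least $1$. The walk ends because the roots are distinct.

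Let $\mfd_*$ be the last disc and $\ell$ the number of steps. The disc $t^{\tau}\kappa[[t]]$ contains $\mfd_0$ and all the roots, so it contains $\mfd_*$. Hence $u_{\mfd_*}$ has center $o$ on $V$ and $u_{\mfd_*}(\mfm_o)=\tau$. Admissibility gives $\beta(\mfd_*)\ge-(N-4)\tau$. Therefore
\[
\ell\le\beta(\mfd_0)-\beta(\mfd_*)\le c+r-v(f)+(N-4)\tau,
\]
and we conclude by \eqref{eq:AX}.
\end{proof}

\subsection{The energy estimate}

\begin{Lem}\label{lem:energy}
If there is a non-split disc at distance $\ell$ from $\mfd_0$, then $2\mu^2\le(r+\ell)I$.
\end{Lem}

\begin{proof}
Take a finite subtree containing the disc of level $0$, the disc $\mfd_0$ and the given non-split disc. Successive blow-ups of smooth points of the fiber $(t=0)$ give a regular model $P\to\Spec\kappa[[t,x]]$ on which this fiber is a reduced normal crossing divisor $\sum G_{\mfd}$. Its dual graph is the chosen subtree, and $\ord_{G_{\mfd}}=u_{\mfd}$.

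Let $\tilde S$ be the normalization of $P$ in the function field of $S$. Write the divisor of $t$ on $\tilde S$ as $\sum F_i$, where the $F_i$ are positive multiples of distinct prime divisors. The pull-back of $G_{\mfd}$ is a sum of two of the $F_i$ if $\mfd$ is split, and is a single $F_i$ otherwise.

Replace $d_1,d_2$ by general $\kappa$-linear combinations. Their divisors on $\tilde S$ are then $Y+\tilde D_1$ and $Y+\tilde D_2$, where $Y=\sum g_iF_i$ and the $\tilde D_k$ contain no component of the fiber. Since $I$ is finite, $g_i=0$ for the components over the disc of level $0$. All other $F_i$ are exceptional over $S$ and satisfy $(F_i\cdot\sum_jF_j)=0$. It follows that
\begin{equation}\label{eq:dirichlet}
I=(\tilde D_1\cdot\tilde D_2)-(Y^2)\ge-(Y^2)=\sum_{i<j}(F_i\cdot F_j)(g_i-g_j)^2.
\end{equation}

Let $a(\mfd)\ge b(\mfd)$ be the values of $g$ over $\mfd$, with $a(\mfd)=b(\mfd)$ if $\mfd$ is not split. Consider adjacent discs $\mfd,\mfd'$, and write $a,b,a',b'$ for the four values. The pull-backs of $G_{\mfd}$ and $G_{\mfd'}$ have intersection number $2$, and intersection numbers are invariant under the covering involution. So the terms of \eqref{eq:dirichlet} with one index over $\mfd$ and the other over $\mfd'$ add up to
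\[
\theta\bigl((a-a')^2+(b-b')^2\bigr)+(1-\theta)\bigl((a-b')^2+(b-a')^2\bigr)
\]
for some $0\le\theta\le1$. If one of the two discs is not split, the two brackets are equal. In all cases the sum is at least $(a-a')^2+(b-b')^2$, because $(a-b)(a'-b')\ge0$. Setting $\sigma=a+b$ and $\delta=a-b$, we obtain
\begin{equation}\label{eq:sigmadelta}
2I\ge\sum\bigl(\sigma(\mfd)-\sigma(\mfd')\bigr)^2+\sum\bigl(\delta(\mfd)-\delta(\mfd')\bigr)^2,
\end{equation}
where both sums run over the edges of the subtree.

The function $\sigma$ vanishes at the disc of level $0$, which is at distance $r$ from $\mfd_0$. The function $\delta$ vanishes at a disc at distance $\ell$ from $\mfd_0$. Hence $\sigma(\mfd_0)+\delta(\mfd_0)$ is a sum of $r+\ell$ of the differences in \eqref{eq:sigmadelta}, each used once. The Cauchy--Schwarz inequality gives
\[
4a(\mfd_0)^2=\bigl(\sigma(\mfd_0)+\delta(\mfd_0)\bigr)^2\le2(r+\ell)I.
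\]
Finally $a(\mfd_0)\ge\mu$, since $v$ is an extension of $u_{\mfd_0}$.
\end{proof}

\subsection{Proof of the $2n^2$-inequality}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
By \eqref{eq:length} and Lemmas~\ref{lem:res}, \ref{lem:path} and~\ref{lem:energy},
\[
2\mu^2\le m\,\bigl(c-(N-2)\tau\bigr)\bigl(2A_X(v)-c+(N-4)\tau\bigr).
\]
The two factors in parentheses are positive, and their sum is $2(A_X(v)-\tau)$. The inequality of arithmetic and geometric means now gives \eqref{eq:precise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $E$ be a divisor with center $\msp$ such that $\mu=\ord_E\mcM>na_E$, and apply Theorem~\ref{thm:precise} to $v=\ord_E$. Since $\tau\ge1$, we have $0<A_X(v)-\tau\le a_E$. Hence $m\ge2\mu^2/a_E^2>2n^2$.
\end{proof}

\begin{Ex}\label{ex:const}
Let $f=x_1x_2+y_1^{2L}+\dots+y_{N-2}^{2L}$, which is admissible by Lemma~\ref{lem:adm}. Let $\mcM$ be the pencil generated by $x_1$ and $x_2$. Then $\mult_{\msp}(D_1\cdot D_2)=2$. Give $w,x_1,x_2$ weight $L$ and each $y_i$ weight $1$. The exceptional divisor $E$ of this weighted blow-up has $a_E=L+N-3$ and $\ord_E\mcM=L$. So $\msp$ is a non-canonical center for every $n<L/(L+N-3)$. Letting $L\to\infty$, we see that the constant $2$ in Theorem~\ref{thm:local} cannot be increased for any $N$.
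\end{Ex}

\section{Double spaces of index $1$}\label{sec:ds}

In this section $\pi\colon X\to\mbP^N$ and $B=(f=0)$ are as in Theorem~\ref{thm:main}. Let $H=-K_X$ be the pull-back of a hyperplane. By factoriality and the Lefschetz theorem, $\Cl(X)=\Pic(X)=\mbZ H$.

\begin{Lem}\label{lem:terminal}
The variety $X$ has terminal singularities.
\end{Lem}

\begin{proof}
Since $B$ is normal, $X$ is smooth in codimension $2$. Its transversal singularities in codimension $3$ are isolated points of type $cA_1$ or $cA_2$, which are terminal. Let $v=\ord_E$ have a center of codimension $k\ge4$. Let $\tau\ge1$ be the value of $v$ on the ideal of its center on $\mbP^N$. Then $A_{\mbP^N}(v)\ge k\tau$, and condition (2) gives $v(f)\le A_{\mbP^N}(v)+(k-4)\tau$. By \eqref{eq:hurwitz}, $A_X(v)\ge2\tau\ge2$.
\end{proof}

Fix a mobile linear system $\mcM\subset|nH|$. Choose a general flag of linear subspaces $\mbP^3\subset\dots\subset\mbP^N$, and put $X_k=\pi^{-1}(\mbP^k)$ and $B_k=B\cap\mbP^k$. The surface $B_3$ has Du Val singularities. The pair $(\mbP^k,B_k)$ is log canonical for $k<N$. It is also log canonical for $k=N=4$, by \eqref{eq:adm}.

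We denote the restriction of $\mcM$ to $X_k$ by the same letter. For general members $D_1,D_2$, the cycle $\pi_*(D_1\cdot D_2)$ has degree $2n^2$. Hence
\begin{equation}\label{eq:global}
\mult_{\msp}(D_1\cdot D_2)\le2n^2\quad\text{for every point }\msp\in X_k.
\end{equation}

\subsection{Exclusion of centers of codimension at least $4$}

\begin{Prop}\label{prop:codim4}
The pair $(X,\frac1n\mcM)$ has no non-canonical center of codimension $k\ge4$.
\end{Prop}

\begin{proof}
Such a center gives a point $\msp$ which is a non-canonical center of $(X_k,\frac1n\mcM)$. If $X_k$ is smooth at $\msp$, then Theorem~\ref{thm:4n} contradicts \eqref{eq:global}. Otherwise $B_k$ is singular at $\pi(\msp)$. It is admissible there, by Lemma~\ref{lem:adm}(1) or by condition (2). Then Theorem~\ref{thm:local} contradicts \eqref{eq:global}.
\end{proof}

\subsection{Exclusion of centers of codimension $2$}

\begin{Prop}\label{prop:codim2}
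No curve is a non-canonical center of $(X_3,\frac1n\mcM)$. Consequently $(X,\frac1n\mcM)$ has no non-canonical center of codimension $2$.
\end{Prop}

\begin{proof}
Let $C$ be such a curve. Then $\mult_C\mcM>n$. Since $(H\cdot D_1\cdot D_2)=2n^2$, we get $(H\cdot C)=1$, and $\Gamma=\pi(C)$ is a line.

Suppose that $\Gamma\subset B_3$. Take a general point of $\Gamma$ and a general line tangent to $B_3$ there. The preimage of this line has degree $2$, is singular at a point of $C$, and has no component in the base locus of $\mcM$. Intersecting it with a general member of $\mcM$ gives $2n\ge2\mult_C\mcM$, a contradiction.

Thus $\Gamma\not\subset B_3$. Then $\pi^{-1}(\Gamma)=C\cup C'$, and $f|_{\Gamma}=g^2$ with $\deg g=N$. Let $\Sigma$ be a general plane containing $\Gamma$. The surface $S=\pi^{-1}(\Sigma)$ is normal, and $H|_S\sim C+C'$. We claim that a zero $\msq$ of $g$ of order $e$ contributes at least $e/4$ to $(C\cdot C')$.

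The curve $B_3|_{\Sigma}$ has multiplicity $\mult_{\msq}B_3\le2$ at $\msq$. If it is smooth there, then so is $S$, and the contribution is $e$. Otherwise it has local equation $x^2+y^k$ with $k\ge2$. Let $i$ be as in Lemma~\ref{lem:Ak}.

Take a log resolution $\varphi\colon\tilde P\to\mbP^3$ of $B_3$ and of the ideal of $\Gamma$, and write $K_{\tilde P}+\tilde B=\varphi^*(K_{\mbP^3}+B_3)$. The coefficients of $\tilde B$ are at most $1$. The proper transform $\tilde\Sigma$ is a general member of a base point free pencil, and
\[
K_{\tilde\Sigma}+\tilde B|_{\tilde\Sigma}=\varphi^*(K_{\Sigma}+B_3|_{\Sigma}-\Gamma).
\]
So all log discrepancies of $(\Sigma,B_3|_{\Sigma}-\Gamma)$ are non-negative. The monomial valuation $u$ with $u(x)=k$ and $u(y)=2$ has $A_{\Sigma}(u)=k+2$, $u(f)=2k$ and $u(\Gamma)=2i$. Hence $k\le2i+2\le4i$, and the claim follows from Lemma~\ref{lem:Ak}.

Summing over the zeros of $g$ gives $(C\cdot C')\ge N/4\ge1=(H\cdot C)$. Lemma~\ref{lem:test} now shows that $\mult_C\mcM\le n$, a contradiction.
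\end{proof}

\subsection{Exclusion of centers of codimension $3$}

Du Val points of types $D$ and $E$ are not admissible. To exclude them we use the fact that, for $N\ge4$, they occur along subvarieties of positive dimension.

\begin{Lem}\label{lem:cone}
Let $\Gamma\subset\mbP^4$ be an irreducible curve along which $B_4$ has general transversal singularity of type $D$ or $E$. Let $G$ be the exceptional divisor dominating $\Gamma$ on the blow-up of $\mbP^4$ along $\Gamma$, and let $F$ be a prime divisor over $X_4$ lying over $G$. Then $\ord_F\mcM\le n$.
\end{Lem}

\begin{proof}
Let $\tilde\Gamma$ be the normalization of $\Gamma$, and let $o\in\mbP^4$ be a general point. The lines joining $o$ to the points of $\Gamma$ form a $\mbP^1$-bundle $\Sigma\to\tilde\Gamma$ with a morphism to $\mbP^4$. We identify $\tilde\Gamma$ with the section mapping to $\Gamma$. This section is linearly equivalent to the pull-back of a hyperplane. If $z$ is its equation, then $f$ pulls back to $z^2\phi$, where $\phi$ is a section of $\mcO_{\Sigma}(2N-2)$ which does not vanish identically on $\tilde\Gamma$.

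Let $S$ be the normalization of the double cover of $\Sigma$ defined by $\sqrt\phi$. It maps to $X_4$. The curve $\tilde\Gamma$ lifts to a curve through a general point of $G$, and $z$ is the pull-back of a local equation of $G$ there. The normalized double cover of the blow-up is \'etale over that point. So the pull-back $D$ to $S$ of a general member of $\mcM$ has coefficient at least $\ord_F\mcM$ along some component $C$ of the preimage of $\tilde\Gamma$. If this preimage is irreducible, then $C\sim H$, and intersecting $D$ with $H$ proves the lemma.

We may therefore assume that the preimage is $C+C'$. Then $\phi|_{\tilde\Gamma}$ has divisor $2\sum e_{\msq}\msq$, with $\sum e_{\msq}=(N-1)\deg\Gamma$. We claim that each zero $\msq$ contributes at least $e_{\msq}/2$ to $(C\cdot C')$. If $\phi$ has a simple zero at $\msq$ on the ruling through $\msq$, then $S$ is smooth over $\msq$ and the contribution is $e_{\msq}$. It remains to consider the rulings along which $f$ vanishes to order at least $4$.

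At all but finitely many points of $\Gamma$, the quadratic part of $f$ is the square of a nonzero linear form which does not divide the cubic part. The lines having contact of order at least $4$ with $B_4$ at such points sweep out a set of dimension at most $3$, which does not contain $o$. At each of the finitely many other points of $\Gamma$, the point $o$ lies outside the tangent cone of $B_4$. Since $(\mbP^4,B_4)$ is log canonical, we are left with the case where $B_4$ has multiplicity exactly $4$ at the image of $\msq$.

Take affine coordinates centered at this point, with $o$ at infinity, and let $f_4$ be the quartic part of $f$. Let $Q=(f_4=0)\subset\mbP^3$. By adjunction on the blow-up of the point, $(\mbP^3,Q)$ is log canonical. So $Q$ is reduced and has multiplicity at most $3$ everywhere. Write the branch of $\Gamma$ corresponding to $\msq$ as $\gamma(s)=s^k\gamma_0+\cdots$ with $\gamma_0\ne0$, and regard $o$ as a vector. Then
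\[
f(\gamma(s)+s^k\xi\,o)=s^{4k}\bigl(f_4(\gamma_0+\xi\,o)+O(s)\bigr).
\]
The quartic $f_4(\gamma_0+\xi\,o)$ vanishes at $\xi=0$ to order $2$ or $3$. Its other roots are simple, because $o$ is general. Hence its quotient by $\xi^2$ has two distinct roots. It follows that, near $\msq$,
\[
\phi=(\text{unit})\cdot(z-z_1(s))(z-z_2(s)),\qquad\ord z_1,\ \ord z_2\ge k=\ord(z_1-z_2).
\]
So $\phi$ has the form $x^2+y^{2k}$ with $(\tilde\Gamma\cdot(x=0))\ge k$, and Lemma~\ref{lem:Ak} gives the claim. The local descriptions also show that $\phi$ is not a square, so $S$ is irreducible.

We conclude that $(C\cdot C')\ge\frac12(N-1)\deg\Gamma\ge\deg\Gamma=(H\cdot C)$. Lemma~\ref{lem:test} finishes the proof.
\end{proof}

\begin{Prop}\label{prop:codim3}
The pair $(X_3,\frac1n\mcM)$ is canonical. Consequently $(X,\frac1n\mcM)$ has no non-canonical center of codimension $3$.
\end{Prop}

\begin{proof}
For a normal projective variety of dimension at least $4$, restriction to a general member of an ample base point free linear system is an isomorphism on class groups \cite[Theorem 1]{RS06}. Hence $\Cl(X_3)=\mbZ H$, and $X_3$ is a factorial terminal $3$-fold.

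Suppose that $(X_3,\frac1n\mcM)$ is not canonical. By \cite[(2.10)]{Cor95}, there is a divisorial contraction from a terminal $3$-fold to $X_3$ whose exceptional divisor $E$ satisfies $\mu:=\ord_E\mcM>na_E$. Its center is a point $\msp$, by Proposition~\ref{prop:codim2}. By \eqref{eq:global} and Theorems~\ref{thm:4n} and~\ref{thm:local}, $\msp$ is neither smooth nor of type $cA_1$. So $B_3$ has a point of type $D$ or $E$ at $\pi(\msp)$, and $\msp$ is a $cA_2$ point. We apply Theorem~\ref{thm:kaw}.

In case (2), let $d_1,d_2$ be local equations of $D_1,D_2$, and let $l\in\mfm_{\msp}$ be general. The ideal $(l^{\mu},d_1,d_2)$ has multiplicity $\mu\mult_{\msp}(D_1\cdot D_2)$. Its order along $E$ is at least $\mu$, so this multiplicity is at least $\mu^3(E^3)$. Thus $\mult_{\msp}(D_1\cdot D_2)\ge\mu^2/4>9n^2/4$, which contradicts \eqref{eq:global}.

In case (1), the uniqueness part of the splitting lemma shows that $(h=0)$ is a plane curve singularity of type $D$ or $E$. So $h$ has order $3$, and $(\mbA^2,\frac12(h=0))$ is Kawamata log terminal. These two facts give
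\[
3a\le r_1+r_2<2(a+1).
\]
Hence $a=1$ and $\{r_1,r_2\}=\{1,2\}$. The center of $E$ on the blow-up of $\mfm_{\msp}$ is then one of the two exceptional planes, so $E$ lies over the exceptional divisor of the blow-up of $\pi(\msp)\in\mbP^3$.

Now $\mbP^3$ is a general hyperplane in $\mbP^4$. Therefore $\pi(\msp)$ is a general point of a curve $\Gamma$ as in Lemma~\ref{lem:cone}, and $E$ is a component of the restriction of a divisor $F$ as in that lemma, with $\ord_F\mcM=\mu>n$. This contradicts Lemma~\ref{lem:cone}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and an example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:terminal}, $X$ is a factorial terminal Fano variety of Picard rank $1$. Propositions~\ref{prop:codim4}, \ref{prop:codim2} and~\ref{prop:codim3} show that $(X,\frac1n\mcM)$ is canonical for every mobile $\mcM\subset\left|-nK_X\right|$. Now apply Theorem~\ref{thm:NF}.
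\end{proof}

\begin{Ex}\label{ex:nonrigid}
Let $N\ge4$, and let $X$ be the double space
\[
w^2=x_1^{2N}+\dots+x_{N-2}^{2N}+x_0^N(y_1^N+y_2^N)+y_1^{2N}+y_2^{2N}.
\]
Its only singular point lies over $o=(1:0:\dots:0)$, so $X$ is factorial. In suitable local coordinates the branch divisor is given by $f=\sum x_i^{2N}+y_1^N+y_2^N$. Both $f$ and $w^2-f$ are Newton non-degenerate, so the inequalities below need only be checked for positive integral weights.

Suppose that $w^2-f$ has weight $b$, and let $\omega$ be the sum of the weights of the variables. Then $\omega\ge b(1+1/N)$ and $\omega\ge b/2+N$. The first inequality gives $\omega-b\ge2$ when $b>N$, and the second gives it when $b\le N$. Hence $X$ is terminal.

If $u$ is a monomial valuation at $o$ with $u(f)=b$, then $A_{\mbP^N}(u)\ge b(N+2)/(2N)$ and $u(\mfm_o)\ge b/(2N)$. Hence \eqref{eq:adm} holds with $N-2$ in place of $N-4$.

Finally, give $w$, $y_j$ and $x_i$ the weights $N$, $2$ and $1$. The exceptional divisor has discrepancy $1$, while the pencil $\langle y_1,y_2\rangle\subset\left|-K_X\right|$ has order $2$ along it. By Theorem~\ref{thm:NF}, $X$ is not birationally superrigid.
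\end{Ex}

\begin{thebibliography}{DDMM23}

\bibitem[Ber90]{Ber90} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[CCO26]{CCO} C.-K.~Chang, J.-J.~Chen and T.~Okada, \emph{Local inequalities for $cD$ and $cE$ singularities}, arXiv:2608.28372.

\bibitem[Che08]{Che08} I.~Cheltsov, \emph{Double spaces with isolated singularities}, Sb. Math. 199 (2008).

\bibitem[CP10]{CP10} I.~Cheltsov and J.~Park, \emph{Sextic double solids}, in Cohomological and geometric approaches to rationality problems, Progr. Math. 282, Birkh\"auser, 2010.

\bibitem[CS08]{CS08} I.~Cheltsov and C.~Shramov, \emph{Log canonical thresholds of smooth Fano threefolds}, Russian Math. Surveys 63 (2008), 859--958.

\bibitem[Cor95]{Cor95} A.~Corti, \emph{Factoring birational maps of threefolds after Sarkisov}, J. Algebraic Geom. 4 (1995), 223--254.

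\bibitem[CPR00]{CPR} A.~Corti, A.~Pukhlikov and M.~Reid, \emph{Fano $3$-fold hypersurfaces}, in Explicit birational geometry of $3$-folds, Cambridge Univ. Press, 2000.

\bibitem[dFEM03]{dFEM} T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, \emph{Bounds for log canonical thresholds with applications to birational rigidity}, Math. Res. Lett. 10 (2003), 219--236.

\bibitem[DDMM23]{DDMM} T.~Dokchitser, V.~Dokchitser, C.~Maistret and A.~Morgan, \emph{Arithmetic of hyperelliptic curves over local fields}, Math. Ann. 385 (2023).

\bibitem[FJ04]{FJ04} C.~Favre and M.~Jonsson, \emph{The valuative tree}, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem[Isk80]{Isk80} V.~A.~Iskovskikh, \emph{Birational automorphisms of three-dimensional algebraic varieties}, J. Soviet Math. 13 (1980), 815--868.

\bibitem[Joh16]{Joh} E.~Johnstone, \emph{Birationally rigid singular double quadrics and double cubics}, arXiv:1604.02560.

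\bibitem[Kaw03]{Kaw03} M.~Kawakita, \emph{General elephants of three-fold divisorial contractions}, J. Amer. Math. Soc. 16 (2003), 331--362.

\bibitem[KOP25]{KOP} I.~Krylov, T.~Okada and E.~Paemurru, \emph{Local inequalities for $cA_k$ singularities}, arXiv:2508.21676.

\bibitem[KOPP24]{KOPP} I.~Krylov, T.~Okada, E.~Paemurru and J.~Park, \emph{$2n^2$-inequality for $cA_1$ points and applications to birational rigidity}, Compos. Math. 160 (2024); arXiv:2205.12743.

\bibitem[Mul10]{Mul10} R.~Mullany, \emph{Fano double spaces with a big singular locus}, Math. Notes 87 (2010).

\bibitem[Puk89]{Puk89} A.~Pukhlikov, \emph{Birational automorphisms of a double space and a double quadric}, Math. USSR-Izv. 32 (1989), 233--243.

\bibitem[Puk02]{Puk02} A.~Pukhlikov, \emph{Birationally rigid Fano hypersurfaces}, Izv. Math. 66 (2002); arXiv:math/0201302.

\bibitem[Puk13]{Puk13} A.~Pukhlikov, \emph{Birationally rigid varieties}, Math. Surveys Monogr. 190, Amer. Math. Soc., 2013.

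\bibitem[Puk17]{Puk17} A.~Pukhlikov, \emph{The $4n^2$-inequality for complete intersection singularities}, Arnold Math. J. 3 (2017).

\bibitem[RS06]{RS06} G.~V.~Ravindra and V.~Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. 15 (2006), 563--590.

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Yam18]{Yam18} Y.~Yamamoto, \emph{Divisorial contractions to $cDV$ points with discrepancy greater than $1$}, Kyoto J. Math. 58 (2018).

\bibitem[Zha93]{Zha93} S.~Zhang, \emph{Admissible pairing on a curve}, Invent. Math. 112 (1993), 171--193.

\end{thebibliography}

\end{document}
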